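\documentclass[a4paper,12pt]{amsart}
\usepackage[left=3.2cm,top=2.4cm,bottom=3.2cm,right=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\Cl}{\mathbb C}
\newcommand{\Rl}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Hil}{\mathcal H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\tilde P}
\newcommand{\tp}{\tilde p}
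\newcommand{\ot}{\otimes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Minimal length in warped Borchers triples]{Minimal length in warped Borchers triples and singular deformations of half-sided modular inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the warped convolution of any two-dimensional Borchers triple with unique vacuum and non-trivial translations along both light rays has a minimal length: all sufficiently small double cones have trivial algebras. In particular, the half-sided modular inclusions on the light rays are singular, as was known for the free field. Moreover, the warped wedge algebra is never hyperfinite. The restriction to small double cones cannot be dropped: for the warped free massive field, we prove the split property and cyclicity of the vacuum for all large double cones. Finally, every half-sided modular inclusion with unique vacuum is the starting point of a continuous family of singular ones with the same translations and modular data, as conjectured by Lechner and Scotford.
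\end{abstract}

\section{Introduction}

A quantum field theory in two dimensions can be encoded in a single von Neumann algebra $\M$, attached to a wedge, together with the translations and the vacuum vector. Many such Borchers triples can be written down explicitly. Their local observables, however, are only given implicitly, as relative commutants of translates of $\M$. A spacelike translation produces the algebra of a double cone. A light-like translation produces a half-sided modular inclusion $\N\subset\M$, which is called singular if $\N'\cap\M=\Cl1$.

The first singular inclusions were obtained by Longo, Tanimoto and Ueda from free products \cite{LTU}. Lechner and Scotford \cite{LS} then proved that the warped convolution \cite{BLS} of the free massive field is singular on the light ray for every deformation parameter $\kappa>0$. They conjectured that any standard half-sided inclusion can be deformed into singular ones. Correa da Silva and Lechner extended their method to twisted Araki--Woods algebras with twist of norm less than one \cite{CL}. These proofs use the Fock or free product structure of the models.

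Less is known about the double cones of warped theories. The warped free field has a scattering function of the form $e^{i\kappa\sinh\te}$. The existence theorems for local observables in integrable models \cite{L08,AL} require a regularity property which this function lacks, and Grosse and Lechner left open whether the model has any local observables \cite{GL}. On physical grounds, Dubovsky, Flauger and Gorbenko have argued that S-matrices of this type come with a minimal length \cite{DFG}.

The main purpose of this article is to prove that warped convolution always creates a minimal length. Our main result, Theorem~\ref{thm:main}, strengthens that of \cite{LS} in two directions. It applies to every two-dimensional Borchers triple with unique vacuum, apart from the purely chiral ones, which the deformation leaves unchanged. And it shows triviality for all double cones below a certain area, of which light-like intervals are the limiting case. It also shows that the warped algebra is not injective. The natural next guess, that all double cone algebras are trivial, is false: by Theorem~\ref{thm:large}, the model of \cite{LS} has a cyclic vacuum for all large double cones.

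We recall the setting in Section~\ref{sec:triples} and give a criterion for a minimal length in Section~\ref{sec:criterion}. The two theorems are stated in Section~\ref{sec:def}. The first is proved in Section~\ref{sec:small}. As in \cite{LS}, we use large boosts, but in place of correlation functions we study a rigidity property of completely positive maps fixing the warped algebra. The second is proved in Section~\ref{sec:large} by modular nuclearity, following the strategy of Buchholz and Lechner \cite{BL} with a different estimate. In Section~\ref{sec:deform} we prove the conjecture of \cite{LS} (Theorem~\ref{thm:deform}), and Section~\ref{sec:outlook} describes what remains open.

\section{Borchers triples and their double cone algebras}\label{sec:triples}

We use light ray coordinates $z=(x,y)\in\Rl^2$ and the wedge $W=\{x\geq0,\ y\leq0\}$.

\begin{definition}
A two-dimensional Borchers triple $(\M,U,\Om)$ consists of a von Neumann algebra $\M\subset\B(\Hil)$, a unitary representation $U(x,y)=e^{i(xP+y\tP)}$ of $\Rl^2$ with $P,\tP\geq0$, and a $U$-invariant unit vector $\Om$, cyclic and separating for $\M$, such that
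\[
\M(z):=U(z)\M U(-z)\subset\M,\qquad z\in W.
\]
The vacuum is unique if $\ker P\cap\ker\tP=\Cl\Om$. If $\tP=0$, we call the triple one-dimensional and write it as $(\M,T,\Om)$, with $T(x)=U(x,0)$.
\end{definition}

Uniqueness of the vacuum is assumed throughout. We write $\alpha_z=\operatorname{ad}U(z)$, $\om=\langle\Om,\cdot\,\Om\rangle$ and $\sigma_t=\operatorname{ad}\Delta^{it}$, where $\Delta,J$ are the modular data of $(\M,\Om)$. By Borchers' theorem \cite{B92},
\begin{equation}\label{eq:borchers}
\Delta^{it}U(x,y)\Delta^{-it}=U(e^{-2\pi t}x,e^{2\pi t}y),\qquad JU(z)J=U(-z).
\end{equation}
Hence $\M(1,0)\subset\M$ is a half-sided modular inclusion. Conversely, every half-sided modular inclusion with unique vacuum arises in this way from a one-dimensional triple \cite{W,AZ}. Replacing $\M$ by $\M'$ and exchanging $x$ with $y$ gives another Borchers triple, which we call the \emph{mirror triple}.

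\begin{definition}
The double cone algebra of size $r>0$ is $\A_r=\M\cap\M(r,-r)'$. The minimal length of the triple is
\[
\ell(\M)=\inf\{r>0:\A_r\neq\Cl1\}\in[0,\infty].
\]
\end{definition}

By \eqref{eq:borchers}, $\M\cap\M(a,-b)'$ is unitarily equivalent to $\A_{\sqrt{ab}}$ for $a,b>0$. This algebra contains $\M\cap\M(a,0)'$ and $\M\cap\M(0,-b)'$. Therefore \emph{$\ell(\M)>0$ implies that the half-sided inclusions on both light rays are singular.}

We collect some familiar facts. Let $\fA(\M)$ be the norm closure of $\bigcup_{x\in\Rl}\M(x,0)$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $\Delta^{it}$ converges weakly to the projection onto $\Cl\Om$ as $t\to\pm\infty$, and $\M$ is a factor.
\item For $Z\in\M$, we have $\sigma_t(Z)\to\om(Z)1$ weakly as $t\to\pm\infty$. For $t\to+\infty$, this holds for all $Z\in\fA(\M)$.
\item If $\alpha_{(x,0)}(Z)\in\M$ for all $x\in\Rl$, then $Z\Om\in\ker P$, and likewise for $y$ and $\tP$. In particular, $\bigcap_z\M(z)=\Cl1$.
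\item If $\mathcal S\subset\B(\Hil)$ is a selfadjoint set and $O\subset\Rl^2$ is open and non-empty, the closure of $\big(\bigcup_{z\in O}\alpha_z(\mathcal S)\big)''\Om$ does not depend on $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:borchers}, $\Delta^{it}$ dilates the spectra of $P$ and $\tP$. So it tends weakly to zero on their spectral subspaces for compact subsets of $(0,\infty)$, and these are total in $\Om^\perp$. The center of $\M$ is fixed by $\sigma_t$ and hence trivial.

(b) Let $Z\in\M(-x,0)$ with $x\geq0$. Then $\sigma_t(Z)\in\M(-x,0)$ for $t\geq0$, and for all $t$ if $x=0$. For such $t$ and $B\in\M(-x,0)'$ we have $\sigma_t(Z)B\Om=B\Delta^{it}Z\Om$, so (a) applies. The claim is stable under norm limits.

(c) For $B\in\M'$, the function $\langle B^*\Om,U(x,0)Z\Om\rangle=\langle Z^*\Om,U(-x,0)B\Om\rangle$ extends to a bounded entire function of $x$ and is thus constant.

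(d) is the Reeh--Schlieder argument.
\end{proof}

\section{A criterion for a minimal length}\label{sec:criterion}

A non-trivial double cone algebra always produces a state whose momentum is at least of the order of the inverse size. This follows from an argument of Borchers \cite{B67}, which we repeat because $\Om$ need not be cyclic for our double cone algebras. It rests on \cite[Thm.~III.1]{B67}: \emph{Let $V(t)$ be a unitary group with positive generator and $e,e'$ projections with $e'e=0$. If $e'$ commutes with $V(t)eV(-t)$ for small $|t|$, then $e'V(t)e=0$ for all $t$.}

\begin{lemma}\label{lem:isometry}
If $\A_r\neq\Cl1$, there is an isometry $w\in\A_{4r}$ such that
\[
|\langle w\Om,U(s,-s)w\Om\rangle|\leq2^{-1/2},\qquad s\geq4r.
\]
\end{lemma}
\begin{proof}
Choose a projection $e_0\in\A_r$ with $0<\om(e_0)\leq\frac12$, and put $e=\alpha_{(r,-r)}(e_0)$. Let $\B_1$ and $\B_2$ be the von Neumann algebras generated by the $\alpha_z(e_0)$ with $z\in(0,3r)\times(-3r,0)$ and $z\in(2r,3r)\times(-3r,-2r)$, respectively. Then $\B_2\subset\B_1\subset\A_{4r}$, and $\B_2$ commutes with $e$. By Lemma~\ref{lem:basic}(d), the space $\Hil_0=\overline{\B_1\Om}=\overline{\B_2\Om}$ is invariant under $U$. We restrict all operators to $\Hil_0$. This is faithful on $\B_1$, because $\Om$ is separating.

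Let $e'\in\B_1'$ be the projection onto the orthogonal complement of $\B_1e\Om$. For $X\in\B_2$ we have $e'eX\Om=e'Xe\Om=0$, so $e'e=0$. As $\alpha_{(t,t)}(e)\in\B_1$ for $|t|<r$, the quoted theorem gives $e'U(t,t)e\Om=0$ for all $t$. Averaging over $t$ yields $\om(e)e'\Om=0$, and hence $e'=0$.

Thus both $e\Om$ and $\Om$ are cyclic for $\B_1$. By \cite[Thm.~7.2.12]{KR}, the projections onto $\overline{\B_1'e\Om}=e\Hil_0$ and $\overline{\B_1'\Om}=\Hil_0$ are equivalent in $\B_1$. So there is an isometry $w\in\B_1$ with $ww^*=e$. For $s\geq4r$, the isometry $\alpha_{(s,-s)}(w)$ commutes with $e$, and
\[
|\langle w\Om,U(s,-s)w\Om\rangle|\leq\|e\,\alpha_{(s,-s)}(w)\Om\|=\|e\Om\|\leq2^{-1/2}.\qedhere
\]
\end{proof}

We fix a free ultrafilter on $\mathbb N$ and write $\lim_n$ for limits along it.

\begin{proposition}\label{prop:criterion}
Suppose that every sequence of isometries $w_n\in\A_{r_n}$ with $r_n\to0$ satisfies
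\begin{equation}\label{eq:tight}
\lim_{z\to0}\lim_n\|(U(z)-1)w_n\Om\|=0.
\end{equation}
Then $\ell(\M)>0$.
\end{proposition}
\begin{proof}
If $\ell(\M)=0$, Lemma~\ref{lem:isometry} provides such a sequence with $\lim_n\|(U(s,-s)-1)w_n\Om\|^2\geq2-\sqrt2$ for every $s>0$.
\end{proof}

\section{Warped Borchers triples}

\subsection{Definition of the deformed triples and main results}\label{sec:def}

An operator $A\in\B(\Hil)$ is called smooth if $z\mapsto\alpha_z(A)$ is smooth in norm. We write $\|A\|_m$ for the sum of the norms of its derivatives up to order $m$, and $\M^\infty$ for the strongly dense ${}^*$-algebra of smooth elements of $\M$. For $k=(p,\tp)$ put
\[
k\cdot z=px+\tp y,\qquad Qk=\kappa\,(\tp,-p).
\]
Then $k\cdot Qk=0$, and for $\kappa\geq0$ the matrix $Q$ maps the spectrum of $U$ into $W$. The warped convolution of a smooth operator $A$ is given on smooth vectors by the oscillatory integral
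\begin{equation}\label{eq:warp}
A_\kappa\Psi=(2\pi)^{-2}\iint dk\,dz\;e^{-ik\cdot z}\alpha_{Qk}(A)U(z)\Psi .
\end{equation}
If $\Psi$ has compact spectral support, one may insert a factor $\chi(k)$, with $\chi\in C_c^\infty$ equal to $1$ near this support. We use the following results of \cite[Sects.~2, 3]{BLS} and \cite[Ch.~4]{R}.

\begin{itemize}
\item[(W1)] The map $A\mapsto A_\kappa$ is linear, preserves adjoints, commutes with $\alpha_z$ and $\sigma_t$, and $A_\kappa\Om=A\Om$. There are constants $m$ and $C$ with $\|A_\kappa\|\leq C\|A\|_m$. (By rescaling $z$, one can take $C$ locally bounded in $\kappa\neq0$.)
\item[(W2)] $A_\kappa B_\kappa=(A\times B)_\kappa$, where
$A\times B=(2\pi)^{-2}\iint dk\,dz\,e^{-ik\cdot z}\alpha_{Qk}(A)\alpha_z(B)$.
\item[(W3)] Let $\kappa\geq0$ and $\M_\kappa=\{A_\kappa:A\in\M^\infty\}''$. Then $(\M_\kappa,U,\Om)$ is a Borchers triple with modular data $\Delta,J$, and ${\M_\kappa}'=\{B_{-\kappa}:B\in\M'^\infty\}''$.
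\end{itemize}
In particular, warping commutes with passing to the mirror triple. If $P=0$ or $\tP=0$, then $A_\kappa=A$ and nothing is deformed. Our main result covers all other cases.

\begin{theorem}\label{thm:main}
Let $(\M,U,\Om)$ be a two-dimensional Borchers triple with unique vacuum, $P\neq0$ and $\tP\neq0$, and let $\kappa>0$.
\begin{enumerate}
\item $\ell(\M_\kappa)>0$. In particular, the half-sided modular inclusions $\M_\kappa(1,0)\subset\M_\kappa$ and $\M_\kappa(0,-1)\subset\M_\kappa$ are singular.
\item The factor $\M_\kappa$ is not injective, and hence not hyperfinite.
\end{enumerate}
\end{theorem}

The theorem applies, for example, to the warped tensor products of two chiral theories studied in \cite{DT}. The same algebras appear in gravitational scrambling as the modular-twisted products of Penington and Tabor \cite{PT}.

The example of \cite{LS} is the \emph{free massive triple}. Here $\Hil$ is the Bose Fock space over $L^2(\Rl,d\te)$, a particle of rapidity $\te$ has momentum $k(\te)=(e^\te,e^{-\te})$, and $\Delta^{it}$ and $J$ are the second quantizations of $f\mapsto f(\,\cdot-2\pi t)$ and $f\mapsto\bar f$. With $S$ the restriction of $J\Delta^{1/2}$ to the one-particle space, $\M$ is generated by the Weyl operators of $H=\ker(S-1)$. The warped algebras are those of \cite{LS}, up to the normalization of $\kappa$.

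\begin{theorem}\label{thm:large}
For the free massive triple, there is a constant $r_0$ with the following property. If $\kappa>0$ and $r\geq r_0+\log(1+\kappa)$, then the inclusion $\M_\kappa(r,-r)\subset\M_\kappa$ is split, and $\Om$ is cyclic for its relative commutant. Consequently,
\[
0<\ell(\M_\kappa)\leq r_0+\log(1+\kappa)\qquad\text{for all }\kappa>0.
\]
\end{theorem}

In the remainder of this section we fix $\kappa>0$ and write $\R=\M_\kappa$ and $\fA=\fA(\R)$.

\subsection{Analysis of small double cones}\label{sec:small}

For a Schwartz function $f$ we put $A(f)=\int f(z)\alpha_z(A)dz$ and $\hat f(k)=\int f(z)e^{ik\cdot z}dz$, so that $A(f)\Om=\hat f(P,\tP)A\Om$. Inserting such operators into (W2) gives
\begin{equation}\label{eq:moyal}
\begin{gathered}
A(f)\times B(g)=\iint K(z,z')\,\alpha_z(A)\alpha_{z'}(B)\,dz\,dz',\\
\hat K(k,k')=e^{ik\cdot Qk'}\hat f(k)\hat g(k').
\end{gathered}
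\end{equation}

The first step concerns an operator that lowers $P$ and one that raises $\tP$ by a large amount. Neither has to be localized in the wedge, but in the warped product each of them shifts the other into it. We take Schwartz functions $f(x,y)=f_1(x)f_2(y)$ and $g(x,y)=g_1(x)g_2(y)$ with
\begin{equation}\label{eq:fg}
\hat f_1,\ f_2\in C_c^\infty((-\infty,0)),\qquad g_1,\ \hat g_2\in C_c^\infty((0,\infty)).
\end{equation}

\begin{lemma}\label{lem:product}
Let $A,B\in\M^\infty$, and put $a=A(f)_\kappa$ and $b=B(g)_\kappa$ with $f,g$ as in \eqref{eq:fg}. Then the norm distance $\dist(a\,\sigma_t(b),\R)$ tends to $0$ as $t\to-\infty$.
\end{lemma}
\begin{proof}
Let $s=e^{-2\pi t}\geq1$. By \eqref{eq:borchers} and \eqref{eq:moyal}, $a\,\sigma_t(b)$ is the warped convolution of
\begin{equation}\label{eq:kernel}
\iint F_s(x,y')\,G_s(y,x')\;\alpha_{z}(A)\,\sigma_t(\alpha_{z'}(B))\,dz\,dz',
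\end{equation}
where $z=(x,y)$, $z'=(x',y')$, and
\[
\hat F_s(p,\tp')=e^{i\kappa sp\tp'}\hat f_1(p)\hat g_2(\tp'),\qquad
\hat G_s(\tp,p')=e^{-i\kappa\tp p'/s}\hat f_2(\tp)\hat g_1(p').
\]
The part of \eqref{eq:kernel} with $z,z'\in W$ lies in $\M^\infty$. Moreover, $\|\alpha_z(A)\sigma_t(\alpha_{z'}(B))\|_m=O(s^m)$ uniformly in $z,z'$. By (W1), it thus suffices to show that the $L^1$-norm of $F_sG_s$ on the complement of $W\times W$ decreases faster than any power of $s$.

The norm $\|F_s\|_1$ grows at most polynomially, since this holds for the Schwartz seminorms of $\hat F_s$. We have
\[
2\pi F_s(x,y')=\int\hat g_2(q)e^{-iqy'}f_1(x-\kappa sq)\,dq=\int\hat f_1(p)e^{-ipx}g_2(y'-\kappa sp)\,dp .
\]
By \eqref{eq:fg}, there is $\delta>0$ such that $q\geq\delta$ and $p\leq-\delta$ in these integrals. For $x\leq0$, two integrations by parts in the first one give, for every $j$,
\[
|F_s(x,y')|\leq C_j\,s^2\,(1+y'^2)^{-1}(|x|+\kappa\delta s)^{-j}.
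\]
The second one gives the analogous bound for $y'\geq0$. So the $L^1$-norm of $F_s$ outside $\{x\geq0,\,y'\leq0\}$ decreases rapidly.

Finally, expand the exponential in $\hat G_s$ to order $j$. This writes $G_s$ as a linear combination of the functions $f_2^{(n)}(y)g_1^{(n)}(x')$, $n<j$, plus a remainder which is $O(s^{-j})$ in every Schwartz seminorm. Hence $\|G_s\|_1$ is bounded, and the $L^1$-norm of $G_s$ outside $\{y\leq0,\,x'\geq0\}$ decreases rapidly.
\end{proof}

This has the following consequence: a completely positive map on $\fA$ that fixes $\R$ cannot excite anything to the left of the wedge.

\begin{proposition}\label{prop:rigid}
Assume $\tP\neq0$. Let $\Phi:\fA\to\fA$ be a unital completely positive map which is the identity on $\R$, and let $\Phi=V^*\pi(\cdot)V$ be a Stinespring dilation. Then
\[
\pi(Z)V\Om=VZ\Om\qquad\text{for all }Z=\alpha_{(x,0)}(A_\kappa),\quad x\in\Rl,\ A\in\M^\infty .
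\]
\end{proposition}
\begin{proof}
For $R\in\R$, the identities $\Phi(R)=R$ and $\Phi(R^*R)=R^*R$ imply $\pi(R)V=VR$. So the linear map $\rho(Z)=\pi(Z)V\Om-VZ\Om$ on $\fA$ vanishes on $\R$, and $\|\rho\|\leq2$.

Let $a=A(f)_\kappa$ as in Lemma~\ref{lem:product}. The support of $f_2$ gives $a\in\fA$, and that of $\hat f_1$ gives $a\Om=0$. We claim that $\rho(a)=0$.

As $\tP\neq0$, we can choose $g$ and $B$ such that $b=B(g)_\kappa$ satisfies $\|b\Om\|=1$. Translating $g_2$ preserves this and \eqref{eq:fg}. Given $\eps\in(0,1)$, we translate $g_2$ so far to the left that
\[
b'=\int_Wg(z)\alpha_z(B_\kappa)\,dz\in\R
\]
satisfies $\|b-b'\|\leq\eps$. Lemma~\ref{lem:product} then yields
\[
\limsup_{t\to-\infty}\|\rho(a\,\sigma_t(b'))\|\leq2\eps\|a\|.
\]
On the other hand,
\[
\rho(a\,\sigma_t(b'))=\pi(a)V\Delta^{it}b'\Om-Va\Delta^{it}b'\Om .
\]
The squared norms of these two terms are the expectation values of $\sigma_{-t}(\Phi(a^*a))$ and $\sigma_{-t}(a^*a)$ in the vector $b'\Om$. Both $\Phi(a^*a)$ and $a^*a$ lie in $\fA$. By Lemma~\ref{lem:basic}(b), the two squared norms therefore converge to $\|\pi(a)V\Om\|^2\|b'\Om\|^2$ and to $0$ as $t\to-\infty$. Hence $(1-\eps)\|\pi(a)V\Om\|\leq2\eps\|a\|$ for every $\eps$, which proves the claim.

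Let $f_2$ tend to the delta function. We find that the bounded continuous function $h(x)=\rho(\alpha_{(x,0)}(A_\kappa))$ satisfies $\int f_1(x)h(x)dx=0$ whenever $\hat f_1\in C_c^\infty((-\infty,0))$. So $h$ is the boundary value of a bounded analytic function on the upper half plane. It vanishes for $x\geq0$, and therefore everywhere.
\end{proof}

To detect large momenta, we refine the commutation theorem of \cite{BLS}.

\begin{lemma}\label{lem:comm}
Let $x,\delta>0$. If $A\in\M(-x,0)$ and $B\in\M(-\delta,\delta)'$ are smooth, then the range of $[A_\kappa,B_{-\kappa}]$ lies in the spectral subspace $\{\tP\leq x/\kappa\}$.
\end{lemma}
\begin{proof}
Let $\Psi,\Psi'$ have compact spectral supports, the first one contained in $\{\tp>x/\kappa\}$. Choose $\chi(k,k')=\chi_1(k)\chi_2(k')\in C_c^\infty(\Rl^4)$, equal to $1$ near the product of these supports, such that
\begin{equation}\label{eq:support}
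\kappa(\tp+\tp')\geq x,\qquad\kappa(p+p')\geq-\delta\qquad\text{on }\operatorname{supp}\chi .
\end{equation}
For a smooth operator-valued function $G(k,k')$ put
\[
I(G)=(2\pi)^{-4}\int dz\,dz'\int dk\,dk'\,\chi(k,k')e^{-ik\cdot z-ik'\cdot z'}\langle\Psi,U(z)G(k,k')U(z')\Psi'\rangle .
\]
The inner integral decreases rapidly in $z,z'$. By \eqref{eq:warp} and its adjoint, $\langle\Psi,A_\kappa B_{-\kappa}\Psi'\rangle=I(G_1)$ and $\langle\Psi,B_{-\kappa}A_\kappa\Psi'\rangle=I(G_2)$, where
\begin{align*}
G_1&=\alpha_{Qk}(A)\,\alpha_{-Qk'}(B)=U(-Qk')\,\alpha_{Q(k+k')}(A)\,B\,U(Qk'),\\
G_2&=\alpha_{-Qk}(B)\,\alpha_{Qk'}(A)=U(-Qk)\,B\,\alpha_{Q(k+k')}(A)\,U(Qk).
\end{align*}
Substitute $(z,z')\to(z+Qk',z'-Qk')$ in $I(G_1)$, and $(z,z')\to(z+Qk,z'-Qk)$ in $I(G_2)$. To justify this, insert a cutoff in $z,z'$ and remove it after integrating by parts in $k,k'$. By antisymmetry of $Q$, both substitutions produce the same phase, and we obtain
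\[
\langle\Psi,[A_\kappa,B_{-\kappa}]\Psi'\rangle=I\big(e^{-ik\cdot Qk'}[\alpha_{Q(k+k')}(A),B]\big).
\]
By \eqref{eq:support}, $\alpha_{Q(k+k')}(A)\in\M(0,\delta)\subset\M(-\delta,\delta)$ on the support of $\chi$. So the right hand side vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vectors $A_\kappa\Om$, $A\in\M^\infty$, are dense, and $P\neq0$. By Lemma~\ref{lem:basic}(c), there are therefore $A\in\M^\infty$ and $x>0$ with
\[
Z:=\alpha_{(-x,0)}(A_\kappa)\notin\R .
\]

We begin with (b). If $\R$ were injective, there would be a conditional expectation $\B(\Hil)\to\R$. Its restriction $\Phi$ to $\fA$ satisfies $\Phi(Z)\Om=Z\Om$ by Proposition~\ref{prop:rigid}. Since $\Om$ separates $\R(-x,0)$, this gives the contradiction $Z=\Phi(Z)\in\R$.

For (a) we verify \eqref{eq:tight}. Let $w_n\in\R\cap\R(r_n,-r_n)'$ be isometries, with $r_n\to0$, and put
\[
v_n=\alpha_{(-r_n,r_n)}(w_n)\in\R'\cap\R(-r_n,r_n).
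\]
The weak limit $\Phi(Y)=\lim_nv_n^*Yv_n$ defines a unital completely positive map that fixes $\R$. If $Y\in\R(-u,0)$ with $u>0$, then $\Phi(Y)$ lies in $\bigcap_{\eps>0}\R(-u,\eps)$, which equals $\R(-u,0)$ by strong continuity of $U$. Thus $\Phi(\fA)\subset\fA$, and Proposition~\ref{prop:rigid} gives
\begin{align*}
\lim_n\|[Z,v_n]\Om\|^2&=\om(\Phi(Z^*Z))-2\re\langle\Phi(Z)\Om,Z\Om\rangle+\|Z\Om\|^2\\
&=\|\pi(Z)V\Om-VZ\Om\|^2=0 .
\end{align*}
The operators $[Z,v_n]$ are uniformly bounded and lie in a fixed translate of $\R$, whose commutant has $\Om$ as a cyclic vector. Hence $\lim_n[Z,v_n]=0$ strongly.

Now consider the closed subspace
\[
\K=\Big\{\Psi\in\Hil:\ \lim_{y\to0}\lim_n\|(U(0,y)-1)v_n\Psi\|=0\Big\}.
\]
It is invariant under every smooth operator that commutes with $v_n$ for large $n$. These include the generators of $\R$ in (W3), and the operators $B_{-\kappa}$ with $B\in\M(-\delta,\delta)'$ smooth and $\delta>0$, which generate $\R'$. As $\R$ is a factor, $\K$ is either $\{0\}$ or $\Hil$.

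Because $Z\notin\R$, one of these $B_{-\kappa}$ satisfies $Y:=[Z,B_{-\kappa}]\neq0$. We have $\lim_n[Y,v_n]=0$ strongly, and Lemma~\ref{lem:comm} gives $\|(U(0,y)-1)Y\|\leq|y|\,x\|Y\|/\kappa$. Therefore $Y\Hil\subset\K$, and so $\K=\Hil$.

In particular $\Om\in\K$. As $v_n\Om=U(-r_n,r_n)w_n\Om$, this is \eqref{eq:tight} for $z=(0,y)$. The same argument for the mirror triple, with $w_n$ in the role of $v_n$, treats the other light ray. Together these give \eqref{eq:tight}, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Analysis of large double cones}\label{sec:large}

We now specialize to the free massive triple. Let $N$ be the number operator, $\Gamma$ the second quantization functor, and $P_0=P+\tP$. Then $P_0$ has the one-particle part $\mu(\te)=2\cosh\te$, so $P_0\geq2N$. The warped annihilation operators are
\[
a_\kappa(\te)=U(Qk(\te))\,a_0(\te),\qquad a_\kappa(f)=\int\overline{f(\te)}\,a_\kappa(\te)\,d\te,
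\]
and they obey the usual bounds in terms of $N$. For $f\in H+iH$ let $\varphi_\kappa(f)=a_\kappa(f)^*+a_\kappa(Sf)$, defined on the vectors of finite particle number. For $f\in H$, this operator is essentially selfadjoint, and its closure is affiliated with $\R$ \cite[Sect.~4]{LS}.

By \eqref{eq:borchers}, as in \cite{BL},
\[
\Xi_r(X):=\Delta^{1/4}U(r,-r)X\Om=e^{-rP_0}\Delta^{1/4}X\Om,\qquad X\in\R .
\]
If the map $\Xi_r:\R\to\Hil$ is nuclear, then the inclusion of factors $\R(r,-r)\subset\R$ is split \cite[Thm.~3.3]{BDL}. We will show that the particles in $\Xi_r(X)$ stay near the origin with overwhelming probability, and then count states. The starting point is an instance of the non-commutative H\"older inequality.

\begin{lemma}\label{lem:holder}
Let $X\in\R$, $\|X\|\leq1$, and $\xi=\Delta^{1/4}X\Om$. If $R$ is a closed operator affiliated with $\R$ and $\Om$ lies in the domain of $R^*R$, then $\xi$ lies in the domain of $R$, and $\|R\xi\|^2\leq\|R^*R\Om\|$.
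\end{lemma}
\begin{proof}
Let $K=K^*\in\R$. If $X$ is entire analytic for $\sigma$, the KMS condition gives
\begin{align*}
\langle\xi,K\xi\rangle&=\om\big(\sigma_{i/4}(X^*)K\sigma_{-i/4}(X)\big)=\om\big(K\sigma_{-i/4}(X)\sigma_{-3i/4}(X^*)\big)\\
&=\langle\Delta^{1/4}K\Om,XJXJ\Om\rangle .
\end{align*}
Recall that $\|\Delta^{1/4}Y\Om\|^2\leq\|Y\Om\|\,\|Y^*\Om\|$ for $Y\in\R$. So the identity extends to all $X$ by bounded strong$^*$ approximation, and it implies $\langle\xi,K\xi\rangle\leq\|K\Om\|$. Now take for $K$ the bounded spectral truncations of $R^*R$.
\end{proof}

In terms of the spatial momentum $q=2\sinh\te$, the position wave function of $f\in L^2(\Rl,d\te)$ is
\begin{equation}\label{eq:position}
\check f(u)=(2\pi)^{-1/2}\int e^{-iuq}\mu^{-1/2}f\,dq .
\end{equation}
The map $f\mapsto\check f$ is unitary. Let $\Pi_L$ be the projection onto the functions with $\check f$ supported in $[-L,L]$, and put $\eta=(1+\kappa)^{-1}$.

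\begin{proposition}\label{prop:tail}
For $r\geq2$ there is a constant $C$ such that
\[
\|(1-\Gamma(\Pi_L))\,\Xi_r\|\leq Ce^{-\eta L}\qquad\text{for all }L\geq0.
\]
\end{proposition}
\begin{proof}
Let $\|X\|\leq1$ and $\xi=\Delta^{1/4}X\Om$, so that $\|\xi\|\leq1$. No constant below depends on $X$. The function $\psi(\te)=(N+1)^{-1/2}a_\kappa(\te)\xi$ lies in the unit ball of $L^2(\Rl,\Hil)$. We first show that it extends analytically below the real line.

Let $f$ be a unit vector containing only frequencies $e^{i\nu\te}$ with $\nu\in[j,j+1]$, where $j\geq0$. Then $\|Sf\|\leq e^{-\pi j}$. Write $f=h_1+ih_2$ with $h_1,h_2\in H$. Let $R$ be the closure of $\varphi_\kappa(h_1)-i\varphi_\kappa(h_2)$, taken on the intersection of the two domains of selfadjointness. It is affiliated with $\R$ and extends $a_\kappa(f)+a_\kappa(Sf)^*$, and $R^*$ extends $\varphi_\kappa(f)$. Hence
\[
\|R^*R\Om\|=\|\varphi_\kappa(f)\,Sf\|\leq\sqrt2\,\|Sf\|+\|Sf\|^2\leq3e^{-\pi j}.
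\]
Lemma~\ref{lem:holder} gives $\|R\xi\|\leq2e^{-\pi j/2}$. Since $\|(N+1)^{-1/2}a_\kappa(Sf)^*\|\leq e^{-\pi j}$, pairing with vectors of finite particle number yields
\[
\Big\|\int\overline{f(\te)}\,\psi(\te)\,d\te\Big\|\leq3e^{-\pi j/2}.
\]
Summing over $j$, we see that the positive frequency part of $\psi$ is analytic for $\im\te>-\pi/2$ and bounded for $|\im\te|\leq\pi/6$. The negative frequency part lies in the Hardy space of the lower half plane. So $\psi$ is the boundary value, locally in $L^2$, of an analytic function satisfying
\begin{equation}\label{eq:psi}
\|\psi(\te)\|\leq C|\im\te|^{-1/2},\qquad-\pi/6\leq\im\te<0 .
\end{equation}

Next we remove the warping. We have
\begin{equation}\label{eq:F}
F(\te):=a_0(\te)\,\Xi_r(X)=e^{-r\mu(\te)}\big[(N+1)^{1/2}e^{-rP_0}U(-Qk(\te))\big]\psi(\te).
\end{equation}
Regard $\te=\vartheta+i\lambda$ as an analytic function of $q$ on the strip $|\im q|\leq\eta$. Since $\im q=2\cosh\vartheta\sin\lambda$, we have there
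\[
|\lambda|\leq\pi/6,\qquad\re\mu\geq\cosh\vartheta\geq|\re q|/2,\qquad|\im e^{\pm\te}|\leq\eta .
\]
As $\kappa\eta<1$ and $r\geq2$, the operator in square brackets in \eqref{eq:F} is analytic in norm and bounded by $1$ on this strip. Define $\check F$ by \eqref{eq:position}. For $u>0$, \eqref{eq:psi} allows us to shift the contour to $\im q=-\eta$. On this line $|\lambda|\geq\eta/(2\cosh\vartheta)$, so the integrand is bounded by $Ce^{-\eta u}e^{-|\re q|/2}$. Thus $\|\check F(u)\|\leq Ce^{-\eta u}$.

The conjugation $J$ reflects positions, and $J\Xi_r(X)=\Xi_r(X^*)$. Applying the last estimate to $X^*$, we get $\|\check F(u)\|\leq Ce^{-\eta|u|}$ for all $u$. Finally, $1-\Gamma(\Pi_L)$ is dominated by the number of particles outside $[-L,L]$, so
\[
\|(1-\Gamma(\Pi_L))\,\Xi_r(X)\|^2\leq\int_{|u|>L}\|\check F(u)\|^2du\leq C'e^{-2\eta L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
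Let $\Pi$ be the projection onto the positions in $[0,1]$. The number $c_0=\tr|\Pi e^{-\mu}|^{1/2}$ is finite, because replacing $\Pi$ by a smooth cutoff function gives an operator with a Schwartz kernel. Let $r\geq2$ and $L\in\mathbb N$. The functional $\tr|\cdot|^{1/2}$ is subadditive \cite{McC}, and $\Pi_L$ is a sum of $2L$ translates of $\Pi$. So the singular values $t_j\leq\frac14$ of $\Pi_Le^{-r\mu}$ satisfy $\sum_jt_j^{1/2}\leq2Lc_0e^{1-r}$. The singular values $s_1\geq s_2\geq\dots$ of $\Gamma(\Pi_L)e^{-rP_0}=\Gamma(\Pi_Le^{-r\mu})$ therefore satisfy
\[
n\,s_n^{1/2}\leq\sum_js_j^{1/2}=\prod_j(1-t_j^{1/2})^{-1}\leq e^{\delta L},\qquad\delta:=4c_0e^{1-r}.
\]
Together with Proposition~\ref{prop:tail}, this shows that the distance of $\Xi_r$ from the maps of rank less than $n$ is at most
\[
Ce^{-\eta L}+n^{-2}e^{2\delta L}.
\]
For $n\geq2$ choose $L=\lceil\frac{3}{2\eta}\log n\rceil$. The bound becomes $O(n^{-3/2}+n^{-2+3\delta/\eta})$, which is summable if $3\delta<\eta$. A map with summable approximation numbers is nuclear \cite[Sect.~8.4]{P}. Hence $\R(r,-r)\subset\R$ is split for all
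\[
r\geq r_1:=2+\log(1+12c_0)+\log(1+\kappa).
\]

Cyclicity follows by an additivity argument of the kind used in \cite{M,L08}. Put $\R_u=\R(u,-u)$ and $\A(u,u')=\R_u\cap\R_{u'}'$. Let $u_1<u_2<u_3<u_4$ with $u_3-u_2=r_1$, and let $\F$ be a type I factor with $\R_{u_3}\subset\F\subset\R_{u_2}$. The decomposition $\B(\Hil)\cong\F'\ot\F$ gives
\begin{equation}\label{eq:add}
\A(u_1,u_4)=(\R_{u_1}\cap\F')\vee(\R_{u_4}'\cap\F)\subset\A(u_1,u_3)\vee\A(u_2,u_4).
\end{equation}
By induction, the algebra generated by the translates of $\A(0,r_1+1)$ contains every $\A(u,u')$. As $u_1\to-\infty$ and $u_4\to\infty$, the two algebras in the middle of \eqref{eq:add} increase to $\F'$ and $\F$, by Lemma~\ref{lem:basic}(c) for $\R$ and its mirror. So these translates generate $\B(\Hil)$. By Lemma~\ref{lem:basic}(d), $\Om$ is cyclic for $\A(0,r_1+2)$. We may thus take $r_0=4+\log(1+12c_0)$. The lower bound on $\ell(\M_\kappa)$ is Theorem~\ref{thm:main}.
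\end{proof}

\section{Deformations of arbitrary half-sided inclusions}\label{sec:deform}

The conjecture in \cite[Sect.~5]{LS} asks for a deformation of a given standard half-sided inclusion which is singular for all $\kappa>0$. It does not specify what counts as a deformation. We require what holds in the example of \cite{LS}: the Hilbert space, vacuum, translations and modular data stay fixed, and the algebra varies continuously.

Here a family $(\M^\kappa)_{\kappa\geq0}$ is called \emph{continuous} if, for each $\kappa_0$, the algebra $\M^{\kappa_0}$ is generated by the values at $\kappa_0$ of bounded sections $\kappa\mapsto X^\kappa\in\M^\kappa$ that are defined near $\kappa_0$ and strongly$^*$ continuous at $\kappa_0$, and if the same holds for the commutants. This implies continuity in the Effros--Mar\'echal topology \cite{HW}.

\begin{theorem}\label{thm:deform}
Let $(\M,T,\Om)$ be a one-dimensional Borchers triple with unique vacuum, standard or not. There is a continuous family $(\M^\kappa)_{\kappa\geq0}$ of von Neumann algebras on $\Hil$, with $\M^0=\M$, such that each $(\M^\kappa,T,\Om)$ is a Borchers triple with modular data $\Delta,J$, and $T(1)\M^\kappa T(-1)\subset\M^\kappa$ is singular for every $\kappa>0$.
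\end{theorem}

We may assume $\dim\Hil>1$. By \eqref{eq:borchers} and the Stone--von Neumann theorem, $\Om^\perp\cong L^2(\Rl,d\te)\ot_\Rl K$ for a real Hilbert space $K$, where $T$, $\Delta^{it}$ and $J$ act on the first factor as on the one-particle space of the free massive triple.

\begin{lemma}\label{lem:mult}
The multiplicity space $K$ is infinite-dimensional.
\end{lemma}
\begin{proof}
Choose non-zero $A\in\M$ and $B\in\M'$ with compact spectrum for $\sigma$ and $\om(A)=\om(B)=0$. The vectors $\xi_t=A\Delta^{it}B\Om$ have their spectral support for $\log\Delta$ in a fixed compact set, and they tend weakly to zero as $t\to-\infty$. For $x\geq0$, Lemma~\ref{lem:basic}(b) gives in this limit
\begin{align*}
\langle\xi_t,T(x)\xi_t\rangle&=\big\langle B\Om,\sigma_{-t}\big(A^*\alpha_{(x,0)}(A)\big)T(e^{2\pi t}x)B\Om\big\rangle\\
&\longrightarrow\|B\Om\|^2\langle A\Om,T(x)A\Om\rangle .
\end{align*}
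Complex conjugation extends this to $x<0$. By L\'evy's continuity theorem, $\|g(P)\xi_t\|\to\|B\Om\|\,\|g(P)A\Om\|$ for all $g\in C_c((0,\infty))$, and the limit is non-zero for some $g$. If $K$ were finite-dimensional, $g(P)h(\log\Delta)$ would be compact for all $h\in C_c(\Rl)$, which would force $g(P)\xi_t\to0$.
\end{proof}

We now couple the given triple to a free field, warp, and absorb the additional degrees of freedom into $K$. Similar absorption arguments are familiar from the theory of the Effros--Mar\'echal topology \cite{HW}.

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Let $(\M_F,U_F,\Om_F)$ be the free massive triple, and put
\[
\hat\M=\M\ot\M_F,\qquad\hat U(x,y)=T(x)\ot U_F(x,y),\qquad\hat\Om=\Om\ot\Om_F .
\]
This triple satisfies the assumptions of Theorem~\ref{thm:main}, and $\hat\Om$ is the only vector invariant under $\hat U(\,\cdot\,,0)$, up to multiples. Let $\iota\Psi=\Psi\ot\Om_F$. The multiplicity space of $\hat\Om^\perp$ is $\hat K\oplus K$, where $K$ corresponds to $\iota(\Om^\perp)$. By Lemma~\ref{lem:mult} and separability of the Fock space, $\hat K$ and $K$ have the same infinite dimension. We identify
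\[
\hat K=L^2((-1,0),K_0),\qquad K=L^2((0,\infty),K_0)
\]
for a suitable real Hilbert space $K_0$. For $\kappa>0$, let $O_\kappa:\hat K\oplus K\to K$ be the orthogonal map which rescales $(-1,0)$ affinely to $(0,\kappa)$ and shifts $(0,\infty)$ to $(\kappa,\infty)$. It induces a unitary $V_\kappa:\hat\Hil\to\Hil$ which maps $\hat\Om$ to $\Om$ and intertwines $\hat U(x,0)$, $\hat\Delta^{it}$, $\hat J$ with $T(x)$, $\Delta^{it}$, $J$. The family $V_\kappa$ is strongly continuous for $\kappa>0$. As $\kappa\to0$, we have $V_\kappa\iota\to1$, and hence $V_\kappa^*\to\iota$, strongly.

Define $\M^\kappa=V_\kappa\hat\M_\kappa V_\kappa^*$ for $\kappa>0$. By (W3) and Theorem~\ref{thm:main}, these algebras form singular Borchers triples with modular data $\Delta,J$. It remains to check continuity, and since $J$ is fixed, the commutants need no separate treatment.

At $\kappa_0>0$ we use the sections $V_\kappa A_\kappa V_\kappa^*$ with $A\in\hat\M^\infty$. They are locally bounded by (W1), and $A_\kappa\Psi$ is continuous in $\kappa$ for $\Psi$ of compact spectral support by \eqref{eq:warp}. At $\kappa_0=0$ we take $A\in\M^\infty$ and note that
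\[
(A\ot1)_\kappa=e^{i\kappa P\ot\tP_F}(A\ot1)e^{-i\kappa P\ot\tP_F}.
\]
This operator has norm $\|A\|$ and satisfies $(A\ot1)_\kappa\iota=\iota A$. Therefore $V_\kappa(A\ot1)_\kappa V_\kappa^*\to A$ strongly as $\kappa\to0$, and the same holds for $A^*$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:outlook}

The singularity found in \cite{LS} is the light-like limit of a general effect: warping removes all observables below a certain length, whatever the initial theory. For the free massive field, local observables nevertheless exist at large scales and generate the whole Hilbert space from the vacuum. In this model the split property holds at large distances and fails at small ones, since a split inclusion has a non-trivial relative commutant.

Several questions remain open. Our proof of $\ell(\M_\kappa)>0$ is by contradiction and gives no numerical lower bound. Even for the free field, we have not determined $\ell(\M_\kappa)$, nor whether the split property sets in exactly at this length. The family in Theorem~\ref{thm:deform} involves an auxiliary field and a choice of identifications, and we do not know a canonical deformation on the original Hilbert space. Finally, our arguments use that the shift $Qk$ grows without bound. They do not decide the status of the chiral models of \cite{BLM}, whose scattering functions have a limit at infinite rapidity.

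\end{document}
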